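\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Ez}{\mathring E}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\DD}{\mathfrak D}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\title{Localized boundary-domain singular integral equations of the Dirichlet
problem on Lipschitz domains:\\ a criterion for invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chkadua, Mikhailov and Natroshvili proved that the localized boundary-domain
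integral operator of the three-dimensional Dirichlet problem for a self-adjoint
strongly elliptic system of elasticity type is invertible in Sobolev spaces
when the boundary and the coefficients are infinitely smooth. We find all
Lipschitz domains $\Omega$ on which this is true. For every such system with
H\"older coefficients, and for $1/2<s<3/2$, the operator is an isomorphism at
the level $H^s(\Omega)$ if and only if the unit normal is a pointwise
multiplier in $H^{s-1/2}(\partial\Omega)$. On a polyhedron this means $s<1$.
The sufficiency comes from an exact factorization of the operator, which also
covers non-self-adjoint systems of any size and gives the optimal sign
condition on the localizing function. The necessity comes from a decay estimate
for a free boundary problem and needs no smallness of the Lipschitz constant.

\medskip\noindent
\emph{MOS subject classification:} 35J57, 31B10, 45K05, 35R35.
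\end{abstract}

\section{Introduction}

We study the Dirichlet boundary value problem (BVP) for a second order system
with variable coefficients in a bounded Lipschitz domain $\Omega\subset\R^3$
with boundary $S$. A fundamental solution of such a system is rarely available.
In \cite{CMN} it is replaced by the fundamental solution of the Laplace operator
multiplied by a cut-off function $\chi$, and the BVP becomes a system of
localized boundary-domain integral equations (LBDIEs). The main result of that
paper, Theorem~5.1, concerns self-adjoint $3\times3$ systems of elasticity type.
It states that the localized boundary-domain integral operator (LBDIO)
\begin{equation}\label{D}
\DD:H^s(\Omega)\times H^{s-3/2}(S)\to H^s(\Omega)\times H^{s-1/2}(S)
\end{equation}
is invertible for $s>1/2$, provided that $S$, the coefficients and the radial
profile of $\chi$ are infinitely smooth and a certain transform $\sigma_\chi$
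of $\chi$ is strictly positive.

Our aim is to decide what becomes of this theorem on Lipschitz domains, where
the natural range is $1/2<s<3/2$. The BVP is well posed in all of this range,
so one might expect the theorem to carry over. It does not. We prove that
\emph{for every system of the type treated in \cite{CMN}, the operator \eqref{D}
is an isomorphism if and only if the unit normal to $S$ is a multiplier in
$H^{s-1/2}(S)$} (Theorem~\ref{main}). The coefficients need only be H\"older
continuous, and $\sigma_\chi>0$ is relaxed to $\sigma_\chi\ge0$, which cannot be
relaxed further. The exact range on a polyhedron is $1/2<s<1$, and the exact
range for the class of $C^{1,\alpha}$ domains is $1/2<s<1/2+\alpha$. We also
give a modified operator which is invertible on every Lipschitz domain. For
$s\ge3/2$ we obtain an invertibility criterion for general strongly elliptic
systems with finitely smooth data (Theorem~\ref{high}), which contains the
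theorem of \cite{CMN}. In that range we do not claim that our smoothness
assumptions are minimal.

The proof has two parts. In Section~3 we factorize $\DD$ into triangular
operators. This replaces the Wiener--Hopf analysis of \cite{CMN} and reduces
the question to the boundedness of $\DD$. In Section~4 we show that boundedness
forces the Newtonian potential of $\Omega$ to be regular inside $\Omega$, and we
recover the regularity of the normal from this one-sided information. Here we
use a compactness argument and the theorem of Caffarelli, Karp and Shahgholian
\cite{CKS} on the obstacle problem without a sign condition.

Localized equations were analysed for scalar operators in \cite{CMN09,CMN13},
for the Robin problem in \cite{CMNR}, and for piezo-elasticity and
couple-stress elasticity in \cite{CN,CE}, in each case in a smooth setting.
Mikhailov \cite{M18} treated Lipschitz domains and H\"older coefficients for
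the non-localized equations of the scalar isotropic operator
$\nabla\cdot a\nabla$. There the domain operator is weakly singular and our
obstruction does not arise. The closest predecessors of Section~4 are the
planar results of Cruz and Tolsa \cite{CT} and Tolsa \cite{T}, which relate the
Sobolev regularity of the Beurling transform of $\one_\Omega$ to the Besov
regularity of the normal. The estimate of the normal in \cite{T} assumes a
small Lipschitz constant. For characterizations of domains through Riesz
transforms on the boundary see \cite{MMV}, and for multiplier conditions on the
boundary in elliptic theory see \cite{MS}.

\section{Boundary value problem and localized potentials}

\subsection{Formulation of the problem and function spaces}

Let $\Omega=\Omega^+\subset\R^3$ be a bounded Lipschitz domain with boundary $S$
and outward unit normal $n$, and let $\Omega^-=\R^3\setminus\overline\Omega$.
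With summation over repeated coordinate and component indices, put
\[
Au=\partial_k(a_{kj}\partial_ju),\qquad A(x,\xi)=a_{kj}(x)\xi_k\xi_j,\qquad
\bb(x)=\tfrac13a_{kk}(x),
\]
where $a_{kj}=[a_{kj}^{pq}]$ are complex $N\times N$ matrices. Except in
Theorem~\ref{high}, we assume throughout that
\begin{equation}\label{stand}
\tfrac12<s<\tfrac32,\qquad t:=s-\tfrac12,\qquad
a_{kj}\in C^{\lambda}(\overline\Omega),\qquad \max\{t,1-s\}<\lambda<1 .
\end{equation}
The parameter $r$ of \cite{CMN} is $s-1$. The operator $A$ is \emph{strongly
elliptic} if $\operatorname{Re}\bar\zeta\cdot A(x,\xi)\zeta\ge c|\xi|^2|\zeta|^2$
for $x\in\overline\Omega$, $\xi\in\R^3$, $\zeta\in\mathbb C^N$, with $c>0$; the
dot denotes the bilinear product. In that case $\bb$ has positive definite
Hermitian part, so $\det\bb\ne0$.

We say that $A$ is of \emph{class} (E) if $N=3$, the coefficients are real, and
\[
a_{kj}^{pq}=a_{jk}^{qp}=a_{pj}^{kq},\qquad
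a_{kj}^{pq}(x)\,\eta_{kp}\eta_{qj}\ge c|\eta|^2
\quad\text{for all real symmetric matrices }\eta .
\]
These are the structural assumptions of \cite{CMN}. We shall also use the condition
\begin{equation}\label{N}
A(x,\zeta)\text{ is not the zero matrix whenever }x\in S,\ \
\zeta\in\mathbb C^3\setminus\{0\},\ \ \zeta\cdot\zeta=0 .
\end{equation}

We write $H^\tau$ for the Bessel potential spaces, scalar or vector valued,
$\Ht^\tau(\Omega)$ for the distributions in $H^\tau(\R^3)$ supported in
$\overline\Omega$, $r_\Omega$ for restriction and $\Ez$ for extension by zero.
The following facts can be found in \cite{McL,M11}. The trace
$\gamma^+:H^s(\Omega)\to H^t(S)$ has kernel $\Ht^s(\Omega)$ and a bounded right
inverse $\ell$. The map $\Ez:H^{s-1}(\Omega)\to\Ht^{s-1}(\Omega)$ is an
isomorphism. If $\gamma^*$ is the transpose of the trace operator $\gamma$ on
$\R^3$, then $\gamma^*$ maps $L_2(S)$ into $H^{\tau}(\R^3)$ for $\tau<-1/2$, and
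\begin{equation}\label{gauss}
\partial_j\Ez u=\Ez\partial_ju-\gamma^*(n_j\gamma^+u),\qquad u\in H^s(\Omega).
\end{equation}
The trace theorem in $H^{2-s}(\Omega)$ gives, by duality, the exact sequence
\begin{equation}\label{exact}
0\to H^{s-3/2}(S)\xrightarrow{\ \gamma^*\ }\Ht^{s-2}(\Omega)
\xrightarrow{\ r_\Omega\ }H^{s-2}(\Omega)\to0 .
\end{equation}

Let $M^t(S)$ be the space of pointwise multipliers in $H^t(S)$. Functions of
class $C^\lambda$ are multipliers in $H^\tau$, $|\tau|<\lambda$, on $\R^3$, on
$\Omega$ and on $S$. We write $B_r=B(0,r)$ and fix $\phi_0\in\mathcal D(B_1)$
with $\phi_0\ge0$ and $\phi_0=1$ on $B_{1/2}$. For $b\in C^\lambda$ and
$0<\lambda'<\lambda$,
\begin{equation}\label{freeze}
\big\|\phi_0\big((\cdot-x_0)/\rho\big)\,(b-b(x_0))\big\|_{C^{\lambda'}}
=O(\rho^{\lambda-\lambda'})\qquad\text{as }\rho\to0 .
\end{equation}

The Dirichlet BVP asks for $u\in H^s(\Omega)$ with $Au=f$ in $\Omega$ and
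$\gamma^+u=\varphi_0$. It is well posed for $f\in H^{s-2}(\Omega)$ and
$\varphi_0\in H^t(S)$ exactly when the operator
\begin{equation}\label{AD}
A:\Ht^s(\Omega)\to H^{s-2}(\Omega)
\end{equation}
is invertible. Sufficient conditions are given in Appendix~B.

\begin{rem}\label{remE}
An operator of class (E) is strongly elliptic and has a real symmetric symbol.
By Korn's inequality it is injective on $\Ht^1(\Omega)$. It also satisfies
\eqref{N}. Indeed, for $\zeta\in\mathbb C^3\setminus\{0\}$ the real symmetric
matrix $\eta=\operatorname{Re}(\zeta\otimes\bar\zeta)$ has trace $|\zeta|^2$, and
\[
\bar\zeta\cdot A(x,\zeta)\bar\zeta
=a_{kj}^{pq}\,\zeta_k\bar\zeta_p\,\zeta_j\bar\zeta_q
=a_{kj}^{pq}\,\eta_{kp}\eta_{qj}>0 .
\]
\end{rem}

\subsection{Parametrix-based operators}

Throughout, $\chi$ is an admissible localizing function in the sense of
Appendix~A. Let $\mathbf F$ and $\mathbf P$ be the operators of convolution with
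$-1/(4\pi|x|)$ and with $P(x)=-\chi(x)/(4\pi|x|)$, respectively. Put
$\PP=r_\Omega\mathbf P$ and
\begin{gather*}
\check Au=\partial_k\Ez(a_{kj}\partial_ju),\qquad \mathcal Q=\PP\check A,\qquad
V=-\PP\gamma^*,\qquad \mathcal V=\gamma^+V,\\
W\varphi(y)=\partial_k\PP\gamma^*(a_{kj}n_j\varphi)(y)
=-\int_S\partial_{x_k}P(x-y)\,a_{kj}(x)n_j(x)\varphi(x)\,dS_x .
\end{gather*}
The operators $\check A:H^s(\Omega)\to\Ht^{s-2}(\Omega)$ and
$\PP:\Ht^{s-2}(\Omega)\to H^s(\Omega)$ are bounded, and $r_\Omega\check A=A$.
The double layer potential $W$ is bounded from $L_2(S)$ to $L_2(\Omega)$.

For smooth coefficients the singular domain operator is
\[
\mathcal Nu(y)=\mathrm{v.p.}\int_\Omega
\partial_{x_j}\big[a_{kj}(x)\,\partial_{x_k}P(x-y)\big]u(x)\,dx .
\]
For class (E), the kernels of $\mathcal N$ and $W$ are the matrices
$[AP]^\top$ and $-[TP]^\top$ in the notation of \cite{CMN}. We keep the
transposition produced by Green's second identity. Since
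$\partial_j\partial_kP=\frac13\delta_{jk}\delta+\mathrm{v.p.}\,\partial_j\partial_kP$,
we have
$(\bb+\mathcal N)u=\partial_k\PP\big[\partial_j\Ez(a_{kj}u)-\Ez((\partial_ja_{kj})u)\big]$.
By \eqref{gauss} this is the third Green identity of \cite[Section~2.2]{CMN},
\begin{equation}\label{green}
(\bb+\mathcal N)u=\mathcal Qu-W\gamma^+u=:\mathcal Bu .
\end{equation}
The right-hand side contains no derivatives of the coefficients and defines
$\mathcal B$ under \eqref{stand}. Whenever $\mathcal Bu\in H^s(\Omega)$, the
boundary value of $\mathcal Nu$ is $\mathcal N^+u=\gamma^+\mathcal Bu-\bb\gamma^+u$.

\section{LBDIE formulation and the factorization theorem}

The Dirichlet LBDIO of \cite{CMN} is
\[
\DD=\begin{bmatrix}\mathcal B&-V\\ \mathcal N^+&-\mathcal V\end{bmatrix}.
\]
We compare it with the bounded operator
\[
\mathfrak A:H^s(\Omega)\times H^{s-3/2}(S)\to\Ht^{s-2}(\Omega)\times H^t(S),\qquad
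\mathfrak A(u,\psi)=(\check Au+\gamma^*\psi,\ \gamma^+u).
\]

\begin{lem}\label{lemA}
The operator $\mathfrak A$ is invertible if and only if \eqref{AD} is. If
\eqref{AD} is Fredholm, then $\mathfrak A$ is Fredholm with the same index.
\end{lem}
\begin{proof}
By \eqref{exact}, the equation $\check Au+\gamma^*\psi=g$ holds for some $\psi$
if and only if $Au=r_\Omega g$, and this $\psi$ is unique. So the solutions of
$\mathfrak A(u,\psi)=(g,\varphi)$ correspond one-to-one, through
$u=w+\ell\varphi$, to the solutions $w\in\Ht^s(\Omega)$ of
$Aw=r_\Omega g-A\ell\varphi$. As $r_\Omega$ is onto, the two operators have
isomorphic kernels and isomorphic cokernels.
\end{proof}

\begin{thm}\label{fact}
The operator \eqref{D} is bounded if and only if $W:H^t(S)\to H^s(\Omega)$ is
bounded. In that case
\begin{equation}\label{factor}
\DD=\begin{bmatrix}I&0\\ \gamma^+&I\end{bmatrix}
\begin{bmatrix}\PP&-W\\ 0&-\bb\end{bmatrix}\mathfrak A ,
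\end{equation}
and \eqref{D} is invertible if and only if the following three conditions hold:

{\rm(i)} $\det\bb\ne0$ on $S$;

{\rm(ii)} $\PP$ is injective on $\Ht^{-1}(\Omega)$;

{\rm(iii)} the operator \eqref{AD} is invertible.
\end{thm}
\begin{proof}
By \eqref{green}, the components of $\DD(u,\psi)$ are
\[
F_1=\PP(\check Au+\gamma^*\psi)-W\gamma^+u,\qquad F_2=\gamma^+F_1-\bb\gamma^+u .
\]
This proves the first assertion and \eqref{factor}. Under (i)--(iii) all three
factors are invertible, by Theorem~\ref{thmP} and Lemma~\ref{lemA}.

Conversely, let $\DD$ be invertible. Then multiplication by $\bb$ maps $H^t(S)$
onto itself, so $\|\bb^\top g\|_{H^{-t}(S)}\ge c\|g\|_{H^{-t}(S)}$ for all $g$.
Suppose that $\bb^\top(x_0)\zeta=0$ for some $x_0\in S$ and $\zeta\ne0$. Take
$g=g_0\zeta$, with a scalar $g_0\neq0$ supported in $B(x_0,\rho/2)$. For small
$\rho$ the inequality contradicts \eqref{freeze} with $t<\lambda'<\lambda$.
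This proves (i).

Given $F\in H^s(\Omega)$, solve $\DD(u,\psi)=(F,\gamma^+F)$. By (i) we get
$\gamma^+u=0$, so $F=\PP(\check Au+\gamma^*\psi)$. Thus $\PP$ is onto, and by
Theorem~\ref{thmP} it is invertible and (ii) holds. The first two factors in
\eqref{factor} are now invertible. Hence so is $\mathfrak A$, which gives (iii).
\end{proof}

\begin{rem}
For $f\in L_2(\Omega)$, the LBDIE system of \cite{CMN} reads
$\DD(u,\psi)=(F,\gamma^+F-\bb\varphi_0)$ with $F=\PP\Ez f-W\varphi_0$. If $\DD$
is bounded and (i), (ii) hold, then by \eqref{factor} this system is equivalent
to $\mathfrak A(u,\psi)=(\Ez f,\varphi_0)$. The latter says that $u$ solves the
BVP and $\psi$ is its co-normal derivative. So the equivalence theorem of
\cite{CMN} extends to the present setting.
\end{rem}

\section{Boundedness of the domain operator and regularity of the normal}

For scalar functions $u$ on $\Omega$ and $\varphi$ on $S$, put
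\[
K_{kj}u=r_\Omega\partial_k\partial_j\mathbf F\Ez u,\qquad K=[K_{kj}],\qquad
U_{kj}\varphi=r_\Omega\partial_k\mathbf F\gamma^*(n_j\varphi).
\]
We write $\equiv$ for equality modulo bounded operators
$H^t(S)\to H^s(\Omega)$. By \eqref{gauss},
\begin{equation}\label{KU}
K_{kj}u=r_\Omega\partial_k\mathbf F\Ez\partial_ju-U_{kj}\gamma^+u ,
\end{equation}
and the first term on the right is bounded in $H^s(\Omega)$. Hence $K$ is
bounded in $H^s(\Omega)$ if and only if $U_{kj}\equiv0$ for all $k,j$. Since
$K_{kj}=K_{jk}$ and $K_{ll}=I$, on every Lipschitz domain we have
\begin{equation}\label{Usym}
U_{kj}\equiv U_{jk},\qquad U_{ll}\equiv0 .
\end{equation}

\begin{thm}\label{thmK}
The operator $K$ is bounded in $H^s(\Omega)$ if and only if $n\in M^t(S)$.
\end{thm}

The necessity rests on two lemmas. Let $D$ be the exterior of a Lipschitz
domain $O$, let $v$ be a real $H^2$ function with $\Delta v=\one_D$ near
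$x\in\partial O$, and let $G=\nabla^2v$. Define the interior oscillation and the
excess by
\[
\II(x,r)^2=\min_M\frac1{r^3}\int_{O\cap B(x,r)}|G-M|^2,\qquad
\EE(x,r)^2=\min_{M,\,e}\frac1{r^3}\int_{B(x,r)}|G-M-\one_D\,e\otimes e|^2 .
\]
Here $M$ runs over constant symmetric matrices and $e$ over unit vectors. Both
quantities are invariant under the rescaling $v\mapsto r^{-2}v(x+r\,\cdot)$, and
\begin{equation}\label{mono}
r^{3/2}\II(x,r)\ \text{ and }\ r^{3/2}\EE(x,r)\ \text{ are non-decreasing in }r .
\end{equation}
We omit $x$ when $x=0$.

We need the following special case of \cite[Theorem~III and its Corollary]{CKS}.
\emph{Let $\partial D$ be a Lipschitz graph through $0$. If $\Delta v=\one_D$
near $0$, and $v=|\nabla v|=0$ outside $D$ near $0$, then $\partial D$ is real
analytic near $0$.} The thickness hypothesis of \cite{CKS} holds here because
the complement of $D$ contains a cone with vertex $0$.

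\begin{lem}\label{decay}
For $L,\Lambda>0$ and $0<\kappa<1$ there is $C_*\ge2$ with the following
property. Let $h:\R^2\to\R$ have Lipschitz constant at most $L$ and $h(0)=0$.
Let $O=\{x_3<h(x')\}$ and $D=\{x_3>h(x')\}$. If $v\in H^2(B_1)$,
$\Delta v=\one_D$ and $\EE(1)\le\Lambda$, then
\[
\EE(\theta)\le\theta^\kappa\EE(1)+C_*\II(1)\qquad
\text{for some }\theta\in[1/C_*,1/2].
\]
\end{lem}
\begin{proof}
Otherwise there are $h_i,v_i$ with $\varepsilon_i:=\EE_i(1)\le\Lambda$ and
\begin{equation}\label{contra}
\EE_i(\theta)>\theta^\kappa\varepsilon_i+i\,\II_i(1)\qquad
\text{for all }\theta\in[1/i,1/2].
\end{equation}
Taking $\theta=1/2$ and using \eqref{mono}, we find $\varepsilon_i>0$ and
$\II_i(1)=o(\varepsilon_i)$.

The mean of $G_i$ over $O_i\cap B_1$ is trace-free. Subtracting a harmonic
quadratic polynomial from $v_i$, we may assume that this mean is zero. Then
$\|G_i\|_{L_2(O_i\cap B_1)}=\II_i(1)$. Let $(M_i,e_i)$ be a minimizer for
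$\EE_i(1)$. As $|O_i\cap B_1|\ge c(L)>0$, we have $|M_i|\le C\varepsilon_i$, so
\begin{equation}\label{close}
\|G_i-\one_{D_i}e_i\otimes e_i\|_{L_2(B_1)}\le C\varepsilon_i .
\end{equation}
Choose $\rho=\rho(L)$ such that
$Q=\{|x'|<2\rho,\ |x_3|<2(L+1)\rho\}\subset B_1$. The Poincar\'e inequality
holds uniformly in the domains $O_i\cap Q$. After subtracting an affine function
we therefore have $\|v_i\|_{H^2(O_i\cap Q)}=o(\varepsilon_i)$. The reflection
$(x',x_3)\mapsto(x',2h_i(x')-x_3)$ gives vector fields $\Phi_i$ with
\begin{equation}\label{Phi}
\Phi_i=\nabla v_i\ \text{ in }O_i\cap B_\rho,\qquad
\|\Phi_i\|_{H^1(B_\rho)}=o(\varepsilon_i).
\end{equation}
Along a subsequence, $\varepsilon_i\to\varepsilon$, $e_i\to e$, and $h_i\to h$
locally uniformly. Let $O,D$ correspond to $h$. Then $\one_{D_i}\to\one_D$ in
$L_2(B_1)$.

\emph{Case} (1): $\varepsilon>0$. The $v_i$ are bounded in $H^2(Q)$ and their
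Laplacians converge in $L_2$. By interior estimates, a subsequence converges in
$H^2_{\rm loc}(Q)$ to a function $v$ with $\Delta v=\one_D$ and $v=0$ in
$O\cap Q$. This function is $C^1$, so by \cite{CKS} the surface $\partial D$ is
analytic near $0$. Hence $v$ is smooth in $\overline D$ near $0$. Since
$\nabla v=0$ on $\partial D$ and $\Delta v=1$ in $D$, we get
$G=\one_D\,\nu\otimes\nu+O(|x|)$, where $\nu$ is the unit normal at $0$. Thus
$\EE(\theta)=O(\theta)$. But \eqref{contra} gives
$\EE(\theta)\ge\varepsilon\theta^\kappa$ for all small $\theta$, a contradiction.

\emph{Case} (2): $\varepsilon=0$. By \eqref{close}, the field $\one_De$ is the
limit of the gradients $G_ie$, so it is curl-free. This means that the normal to
$\partial D$ is parallel to $e$ almost everywhere in $B_1$. Hence near $0$ the
set $D$ is a half-space bounded by $e^\perp$.

Put $\Pi_i=I-e_i\otimes e_i$ and
$w_i=\varepsilon_i^{-1}\Pi_i(\nabla v_i-\Phi_i)$. By \eqref{Phi}, $w_i=0$ in
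$O_i\cap B_\rho$ and
\begin{equation}\label{gradw}
\nabla w_i=\varepsilon_i^{-1}\Pi_iG_i+o(1)\qquad\text{in }L_2(B_\rho).
\end{equation}
By \eqref{close}, the $w_i$ are bounded in $H^1(B_\rho)$. A subsequence converges
weakly in $H^1$, and strongly in $L_2$, to a field $w$ with $w\cdot e=0$ and
$w=0$ in $O\cap B_\rho$. As $\nabla v_i$ is harmonic in $D_i$, the norm of
$\Delta w_i$ in $H^{-1}(D_i\cap B_\rho)$ tends to zero. So $w$ is harmonic in
$D\cap B_\rho$. Testing with $\phi^2w_i$, where $\phi\in\mathcal D(B_\rho)$, gives
\[
\int\phi^2|\nabla w_i|^2=-2\int\phi\,w_i\cdot(\nabla w_i\nabla\phi)+o(1)
\ \longrightarrow\ -2\int\phi\,w\cdot(\nabla w\nabla\phi)=\int\phi^2|\nabla w|^2 .
\]
Therefore $w_i\to w$ strongly in $H^1_{\rm loc}(B_\rho)$. By odd reflection
across $e^\perp$,
\[
\nabla w=\one_D\,b\otimes e+O(|x|)\quad\text{near }0,\qquad
\text{for some vector }b\perp e .
\]

We now tilt $e_i$. Let $b_i=\Pi_ib$, so that $b_i\to b$, and put
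\[
e_i'=\frac{e_i+\varepsilon_ib_i}{|e_i+\varepsilon_ib_i|},\qquad
H_i=G_i-\one_{D_i}e_i'\otimes e_i' .
\]
The matrix $H_i$ is symmetric and trace-free, so $|H_i|\le C|\Pi_iH_i|$.
Moreover, $\Pi_i(e_i'\otimes e_i')=\varepsilon_i\,b_i\otimes e_i+O(\varepsilon_i^2)$.
By \eqref{gradw},
$\varepsilon_i^{-1}\Pi_iH_i\to\nabla w-\one_D\,b\otimes e$ in $L_2$ near $0$.
Consequently $\limsup_i\EE_i(\theta)/\varepsilon_i\le C\theta$ for all small
$\theta$, with $C$ independent of $\theta$. This again contradicts \eqref{contra}.
\end{proof}

In the rest of this section, $\II$ and $\EE$ refer to $O=\Omega$, $D=\Omega^-$ and
$v(y)=|y|^2/6-\mathbf F\one_\Omega(y)$. Thus $G=\frac13I-K1$ in $\Omega$.

\begin{lem}\label{carleson}
If $K$ is bounded in $H^s(\Omega)$, then
\[
\int_S|\varphi(x)|^2\int_0^\infty\II(x,r)^2\frac{dr}{r^{1+2t}}\,dS_x
\le C\|\varphi\|^2_{H^t(S)} .
\]
\end{lem}
\begin{proof}
For $u\in H^s(\Omega)$ and $x\in S$, put
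$\omega_u(x,r)^2=r^{-3}\int_{\Omega\cap B(x,r)}|u-\gamma^+u(x)|^2$. We first show that
\begin{equation}\label{omega}
\int_S\int_0^\infty\omega_u(x,r)^2\frac{dr}{r^{1+2t}}\,dS_x\le C\|u\|_{H^s(\Omega)}^2 .
\end{equation}
Extend $u$ to $\R^3$. By Fubini's theorem, the left-hand side is at most
\[
C\int_{\R^3}|z|^{-2t}\,\big\|\gamma\big(u(\cdot+z)-u\big)\big\|^2_{L_2(S)}\frac{dz}{|z|^3}.
\]
Let $u=\sum_{i\ge0}u_i$ be a Littlewood--Paley decomposition, and let
$d_i=2^{is}\|u_i\|_{L_2}$. The trace inequality
$\|\gamma g\|^2_{L_2(S)}\le C\|g\|_{L_2}\|g\|_{H^1}$ gives
\[
|z|^{-t}\big\|\gamma\big(u(\cdot+z)-u\big)\big\|_{L_2(S)}
\le C\sum_i\min\big\{(2^i|z|)^{-t},(2^i|z|)^{1-t}\big\}\,d_i .
\]
Since $0<t<1$ and $\sum d_i^2\le C\|u\|^2_{H^s}$, Schur's test proves \eqref{omega}.

Now take $u=\ell\varphi$, fix $x\in S$, and let $g=\Ez(u-\varphi(x))$. In $\Omega$
we have $\varphi(x)K1=Ku-\nabla^2\mathbf Fg$. Split $g$ into its parts on
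$B(x,2r)$ and on the surrounding dyadic shells. For the first part use the
$L_2$-boundedness of $\nabla^2\mathbf F$. For the others use the bound
$C|z|^{-4}$ on the gradient of its kernel. This yields
\[
|\varphi(x)|\,\II(x,r)\le\omega_{Ku}(x,r)+C\sum_{i\ge1}2^{-i}\omega_u(x,2^ir).
\]
Take the norm in $L_2(r^{-1-2t}dr\,dS_x)$ and apply \eqref{omega} to $Ku$ and to
$u$. The resulting series $\sum2^{-i(1-t)}$ converges.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmK}}

Let $n\in M^t(S)$. From $n_ln_l=1$ and \eqref{Usym} we obtain
\[
U_{kj}\varphi=U_{kl}(n_ln_j\varphi)\equiv U_{lk}(n_ln_j\varphi)
=U_{ll}(n_kn_j\varphi)\equiv0 .
\]
So $K$ is bounded.

Conversely, let $K$ be bounded. Choose $r_0$ and $L$ such that, for each $x\in S$,
the set $\Omega\cap B(x,2r_0)$ is in suitable coordinates the part of the ball
below a graph with Lipschitz constant at most $L$.

\emph{Step} 1: \emph{an estimate of the excess.} The function $G$ is, up to a
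constant, a singular integral of $\one_\Omega$. Hence $G\in BMO(\R^3)$ and
$\EE(x,r)\le\Lambda$ uniformly. Fix $\kappa\in(t,1)$ and $x\in S$. Repeated use of
Lemma~\ref{decay}, starting from $r_0$, gives radii $r_i$ with
$1/C_*\le r_{i+1}/r_i\le1/2$ and
\[
r_{i+1}^{-t}\EE(x,r_{i+1})\le2^{t-\kappa}\,r_i^{-t}\EE(x,r_i)+C\,r_i^{-t}\II(x,r_i).
\]
As $2^{t-\kappa}<1$, it follows that
$\sum r_i^{-2t}\EE(x,r_i)^2\le C+C\sum r_i^{-2t}\II(x,r_i)^2$. Apply \eqref{mono}
to $\EE$ on the intervals $(r_{i+1},r_i)$, and to $\II$ on the disjoint intervals
$(r_i,2r_i)$. We get, uniformly in $x$,
\[
\int_0^{r_0}\EE(x,r)^2\frac{dr}{r^{1+2t}}
\le C+C\int_0^{2r_0}\II(x,r)^2\frac{dr}{r^{1+2t}} .
\]
Since $t>0$, Minkowski's inequality gives the same bound for
$\EE_*(x,r)=\sum_{i\ge0}\EE(x,2^{-i}r)$. By Lemma~\ref{carleson},
\begin{equation}\label{Estar}
\int_S|\varphi(x)|^2\int_0^{r_0}\EE_*(x,r)^2\frac{dr}{r^{1+2t}}\,dS_x
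\le C\|\varphi\|^2_{H^t(S)} .
\end{equation}

\emph{Step} 2: \emph{the excess controls the normal.} For $y\in S$ put
\[
b(y,\rho)=\rho^{-2}\int_S\phi_0\big((z-y)/\rho\big)\,n(z)\,dS_z,\qquad
\nu(y,\rho)=\frac{b(y,\rho)}{|b(y,\rho)|}.
\]
Let $x\in S$, $r\le r_0$, $|x-y|\le r/2$ and $r/4\le\rho\le r/2$. In the
coordinates attached to $x$ we have $n_3\ge c>0$. Hence $|b(y,\rho)|\ge c$ and
$\nu_3(y,\rho)\ge c$.

Let $(M,e)$ be a minimizer for $\EE(x,r)$, and let $H=G-M-\one_D\,e\otimes e$.
The field $Ge$ is a gradient, so
$\operatorname{curl}(He)=-\gamma^*(n\times e)$. Testing with
$\phi_0((\cdot-y)/\rho)$ gives
\[
|b(y,\rho)\times e|\le Cr^{-3}\int_{B(x,r)}|H|\le C\EE(x,r).
\]
Two unit vectors with $\nu_3,\nu_3'\ge c$ satisfy
$c|\nu-\nu'|\le|\nu\times\nu'|\le|\nu\times e|+|\nu'\times e|$. Therefore
\begin{equation}\label{nu}
|\nu(x,r/2)-\nu(y,\rho)|\le C\EE(x,r).
\end{equation}
Take $y=x$ and $\rho=r/4$, and sum over dyadic scales. At every Lebesgue point
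$x$ of $n$ we obtain $|n(x)-\nu(x,r/2)|\le C\EE_*(x,r)$. Using \eqref{nu} once
more, we conclude that for almost all $x,y\in S$ with $d=|x-y|\le r_0/4$,
\[
|n(x)-n(y)|\le C\EE_*(x,2d)+C\EE_*(y,2d).
\]

\emph{Step} 3: \emph{the multiplier estimate.} For such $x,y$,
\begin{align*}
|(n\varphi)(x)-(n\varphi)(y)|
&\le|\varphi(x)-\varphi(y)|+\min\{|\varphi(x)|,|\varphi(y)|\}\,|n(x)-n(y)|\\
&\le|\varphi(x)-\varphi(y)|+C|\varphi(x)|\EE_*(x,2d)+C|\varphi(y)|\EE_*(y,2d).
\end{align*}
By \eqref{mono},
$d^{-2-2t}\EE_*(x,2d)^2\le C\int_{2d}^{4d}\EE_*(x,r)^2r^{-3-2t}dr$, and the area
of $S\cap B(x,r)$ is at most $Cr^2$. Hence \eqref{Estar} implies
\[
\iint_{|x-y|\le r_0/4}\frac{|(n\varphi)(x)-(n\varphi)(y)|^2}{|x-y|^{2+2t}}\,dS_x\,dS_y
\le C\|\varphi\|^2_{H^t(S)} .
\]
The rest of the Slobodetskii norm of $n\varphi$ is bounded by
$C\|\varphi\|_{L_2(S)}$. Thus $n\in M^t(S)$. \qed

\medskip
It remains to pass from $K$ to the double layer potential of a given system.
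The use of Hilbert's Nullstellensatz below follows the proofs of coercive
inequalities by Aronszajn and Smith, see \cite{Sm}.

\begin{lem}\label{lemW}
If $n\in M^t(S)$, then $W:H^t(S)\to H^s(\Omega)$ is bounded. If $A$ satisfies
\eqref{N}, the converse also holds.
\end{lem}
\begin{proof}
By \eqref{PF}, the operator $r_\Omega\partial_k(\mathbf P-\mathbf F)\gamma^*$ maps
$L_2(S)$ into $H^\tau(\Omega)$ for all $\tau<3/2$. So
$(W\varphi)_p\equiv U_{kj}(a^{pq}_{kj}\varphi_q)$, and the first assertion follows
from Theorem~\ref{thmK}.

Let $W$ be bounded, and put $Z=r_\Omega\mathbf F\Ez\ell$ on scalar functions. By
\eqref{KU} we have $\partial_k\partial_jZ\equiv-U_{kj}$. Applying $W$ to vectors
with one non-zero component, we find that
\begin{equation}\label{Z}
\partial_k\partial_jZ(a_{kj}^{pq}\varphi)\in H^s(\Omega),\qquad
\Delta Z\varphi\in H^s(\Omega)\qquad\text{for all }p,q\text{ and }\varphi\in H^t(S).
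\end{equation}
For $x\in S$, consider the linear map
\[
T_x:(c_{pq},c_0)\mapsto c_{pq}(\xi)A_{pq}(x,\xi)+c_0(\xi)\,\xi\cdot\xi
\]
from tuples of homogeneous polynomials of degree $m$ to homogeneous polynomials
of degree $m+2$. By \eqref{N} and the Nullstellensatz, $T_x$ is onto for all
large $m$. Surjectivity is an open condition in $x$ and $S$ is compact, so one
$m$ serves for all $x$. The right inverse $T_x^*(T_xT_x^*)^{-1}$ is of class
$C^\lambda$ in $x$. Hence, for each multi-index $\alpha$ with $|\alpha|=m+2$,
\[
\xi^\alpha=\sum_{|\delta|=m}\xi^\delta
\big(c_{pq}^{\delta}(x)\,a_{kj}^{pq}(x)\,\xi_k\xi_j+c_0^{\delta}(x)\,\xi\cdot\xi\big),
\qquad c^\delta_{pq},\,c^\delta_0\in C^\lambda(S).
\]
Comparing the coefficients of the monomials and using the linearity of $Z$, we get
\[
\partial^\alpha Z\varphi=\sum_{|\delta|=m}\partial^\delta
\big[\partial_k\partial_jZ(a_{kj}^{pq}c^\delta_{pq}\varphi)+\Delta Z(c_0^\delta\varphi)\big].
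\]
By \eqref{Z}, this belongs to $H^{s-m}(\Omega)$.

On a bounded Lipschitz domain, an element of $\bigcup_{\tau'} H^{\tau'}(\Omega)$
whose gradient lies in $H^\tau(\Omega)$ belongs to $H^{\tau+1}(\Omega)$, for every
real $\tau$; see \cite[Theorem~1.1]{CM}. Applying this $m+2$ times gives
$Z\varphi\in H^{s+2}(\Omega)$. By the closed graph theorem $U_{kj}\equiv0$ for all
$k,j$. So $K$ is bounded, and $n\in M^t(S)$ by Theorem~\ref{thmK}.
\end{proof}

\section{Invertibility criteria for the Dirichlet LBDIO}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Omega$ be a bounded Lipschitz domain, let \eqref{stand} hold, and let $\chi$
be admissible with $\sigma_\chi\ge0$. For every operator $A$ of class {\rm(E)} the
following are equivalent:

{\rm(a)} the operator \eqref{D} is an isomorphism;

{\rm(b)} the operator \eqref{D} is bounded;

{\rm(c)} the unit normal $n$ is a pointwise multiplier in $H^{s-1/2}(S)$.

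\noindent
More generally, let $A$ be a strongly elliptic $N\times N$ operator which is
injective on $\Ht^1(\Omega)$. If $A(x,\xi)$ is Hermitian for $x\in S$ and
$\xi\in\R^3$, then {\rm(c)}$\Rightarrow${\rm(b)}$\Leftrightarrow${\rm(a)}, and under
\eqref{N} all three are equivalent. If $S\in C^{1,\lambda}$, then all three hold
without any symmetry assumption.
\end{thm}
\begin{proof}
By Remark~\ref{remE} it is enough to prove the general statement.
Theorem~\ref{fact} and Lemma~\ref{lemW} show that (c) implies (b), and that (b)
implies (c) under \eqref{N}. If $S\in C^{1,\lambda}$, then (c) holds because
$\lambda>t$. Clearly (a) implies (b). For the converse we check the conditions of
Theorem~\ref{fact}. Condition (i) follows from strong ellipticity, (ii) from
Theorem~\ref{thmP}, and (iii) from Theorem~\ref{thmB}.
\end{proof}

\begin{rem}
The sign condition on $\chi$ is optimal. If $\sigma_\chi$ takes a negative value,
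then by Theorems~\ref{thmP} and \ref{fact} there is a ball on which \eqref{D} is
invertible for no $A$ and no $s$.

Condition \eqref{N} cannot be dropped from the implication
(b)$\Rightarrow$(c). For $A=\Delta$ we have $W\equiv U_{ll}\equiv0$ on every
Lipschitz domain. For operators that violate \eqref{N}, which include all scalar
ones, Theorem~\ref{fact} is still an exact criterion, but we have no geometric
description of the boundedness of $W$.
\end{rem}

\begin{cor}
Let $A$ be of class {\rm(E)} with Lipschitz coefficients, let $\chi$ be admissible
with $\sigma_\chi\ge0$, and let $1/2<s<3/2$.

{\rm(i)} On a Lipschitz polyhedron, \eqref{D} is an isomorphism for $s<1$ and is
unbounded for $s\ge1$.

{\rm(ii)} Let $0<\alpha<1$. On every $C^{1,\alpha}$ domain, \eqref{D} is an
isomorphism for $s<\alpha+1/2$. There is a $C^{1,\alpha}$ domain on which it is
unbounded for all $s\ge\alpha+1/2$.

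{\rm(iii)} There is a $C^1$ domain on which \eqref{D} is unbounded for every $s$.
\end{cor}
\begin{proof}
The characteristic function of a face is a multiplier in $H^t(S)$ for $t<1/2$,
and a $C^\alpha$ function is a multiplier for $t<\alpha$. For the negative
statements we use $M^t(S)\subset H^t(S)$. A piecewise constant function with a
jump across an edge is not in $H^{1/2}(S)$, which proves (i). Next, let $S$ contain
a graph $x_3=h(x_1)$ over more than one period of
$h'(x_1)=\sum_{i\ge1}c_i\cos(2^ix_1)$. Then $n\in H^t(S)$ requires
$\sum4^{it}c_i^2<\infty$. Take $c_i=2^{-i\alpha}$ for (ii) and $c_i=i^{-2}$ for (iii).
\end{proof}

The obstruction lies entirely in the term $W\gamma^+u$ of \eqref{green}. It
disappears if the BVP is written as the integro-differential system
$\mathcal Qu-V\psi=\PP\Ez f$, $\gamma^+u=\varphi_0$.

\begin{cor}
Let $A$ be of class {\rm(E)}, let \eqref{stand} hold, and let $\chi$ be admissible
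with $\sigma_\chi\ge0$. On every bounded Lipschitz domain, the operator
$(u,\psi)\mapsto(\mathcal Qu-V\psi,\gamma^+u)$ is an isomorphism between the spaces
in \eqref{D}.
\end{cor}
\begin{proof}
This operator equals $\operatorname{diag}(\PP,I)\,\mathfrak A$. Apply
Lemma~\ref{lemA} and Theorems~\ref{thmP} and \ref{thmB}.
\end{proof}

For smoother data the factorization works beyond $s=3/2$. By Remark~\ref{remE}
and Theorem~\ref{thmP}, the next result contains \cite[Theorem~5.1]{CMN}.

\begin{thm}\label{high}
Let $m\ge2$ be an integer, $S\in C^{m+1}$, and $\chi\in X^{m+1}$ with $\chi(0)=1$.
Let $A$ be a strongly elliptic $N\times N$ operator with coefficients in
$C^m(\overline\Omega)$, and let $1/2<s\le m$. Then \eqref{D} is bounded. It is
invertible if and only if $\PP$ is injective on $\Ht^{-1}(\Omega)$ and $A$ is
injective on $\Ht^1(\Omega)$.
\end{thm}
\begin{proof}
For $s<3/2$ this follows from Theorem~\ref{fact}, Lemma~\ref{lemW} and
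Theorem~\ref{thmB}. In that range $\DD$ is Fredholm of index zero, since each
factor in \eqref{factor} is.

We next treat $s=m$. For $l=m,m+1$, let
\[
Y^l=\{\Ez f+\gamma^*g:\ f\in H^{l-2}(\Omega),\ g\in H^{l-3/2}(S)\}\subset\Ht^{-1}(\Omega),
\]
with the norm of the pair $(f,g)$. Let $\mathbf P_0=(\Delta-1)^{-1}$. We use the
regularity theorems for the Dirichlet and transmission problems
\cite[Theorems~4.18, 4.20]{McL}. By the second of these,
$\mathbf P_0(f+\gamma^*g)\in H^l(\Omega^\pm)$ whenever $f\in L_2(\R^3)$ has
restrictions in $H^{l-2}(\Omega^\pm)$ and $g\in H^{l-3/2}(S)$. So
$r_\Omega\mathbf P_0$ maps $Y^l$ to $H^l(\Omega)$, and for $i\ge2$ the operator
$r_\Omega\mathbf P_0^i$ maps $Y^m$ to $H^{m+1}(\Omega)$. By \eqref{expansion},
the operators
\[
\PP-r_\Omega\mathbf P_0:Y^m\to H^{m+1}(\Omega),\qquad \PP:Y^{m+1}\to H^{m+1}(\Omega)
\]
are bounded. Since $a_{kj}n_j\in C^m(S)$, it follows that
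$W:H^{m-1/2}(S)\to H^m(\Omega)$ is bounded.

The operator $r_\Omega\mathbf P_0:Y^m\to H^m(\Omega)$ is injective because
$\mathbf P_0$ is negative definite. It is also onto. Indeed, extend
$F\in H^m(\Omega)$ by the solution in $H^m(\Omega^-)$ of the exterior problem for
$\Delta-1$ with the same trace; then $(\Delta-1)F\in Y^m$. Hence
$\PP:Y^m\to H^m(\Omega)$ is Fredholm of index zero.

By \eqref{gauss},
$\check Au+\gamma^*\psi=\Ez Au+\gamma^*(\psi-n_ka_{kj}\gamma^+\partial_ju)$. So
\[
\mathfrak A:H^m(\Omega)\times H^{m-3/2}(S)\to Y^m\times H^{m-1/2}(S)
\]
is bounded. By regularity for the Dirichlet problem, it is invertible if $A$ is
injective on $\Ht^1(\Omega)$.

Now \eqref{factor} shows that $\DD$ is bounded for $s=m$, and that it is
invertible under the two injectivity conditions. Interpolation between $s=1$ and
$s=m$, applied to $\DD$ and to $\DD^{-1}$, covers the intermediate values.
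Conversely, let $\DD$ be invertible for some $s\in[1,m]$. Then for $s=1$ it has
dense range and index zero. So it is invertible for $s=1$, and the two conditions
follow.
\end{proof}

\appendix
\section{Localizing functions and the volume potential}

Following \cite{CMN09}, we write $\chi\in X^k$ if $\chi(x)=\breve\chi(|x|)$ with a
real function $\breve\chi\in W_1^k(0,\infty)$ such that
$\varrho\breve\chi(\varrho)\in L_1(0,\infty)$. The symbol of $\mathbf P$ is
$-\sigma_\chi(|\xi|)$, where
\[
\sigma_\chi(\omega)=\frac1\omega\int_0^\infty\breve\chi(\varrho)\sin(\varrho\omega)\,d\varrho
\]
is bounded and continuous. The class $X^k_+$ used in \cite{CMN} is defined by the
further conditions $\chi(0)=1$ and $\sigma_\chi>0$.

\begin{defn}
A function $\chi\in X^1$ is \emph{admissible} if $\chi(0)=1$ and $\breve\chi'$ has
bounded variation.
\end{defn}

Every $\chi\in X^2$ with $\chi(0)=1$ is admissible, and so is
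$(1-|x|/\varepsilon)_+$. For admissible $\chi$, integration by parts gives
\begin{equation}\label{sigma}
\omega^2\sigma_\chi(\omega)=1+\int_0^\infty\breve\chi'(\varrho)\cos(\varrho\omega)\,d\varrho
=1+O(\omega^{-1})\qquad\text{as }\omega\to\infty .
\end{equation}
Let $\mathbf P_0=(\Delta-1)^{-1}$. By \eqref{sigma} and the identity
$\Delta(\mathbf P_0-\mathbf F)=\mathbf P_0$, the operators
\begin{equation}\label{PF}
\mathbf P-\mathbf P_0:H^\tau(\R^3)\to H^{\tau+3}(\R^3),\qquad
r_\Omega(\mathbf P-\mathbf F):\Ht^\tau(\Omega)\to H^{\tau+3}(\Omega)
\end{equation}
are bounded for all real $\tau$. If $\chi\in X^{m+1}$, we can integrate by parts
$m$ times in \eqref{sigma}. Only even powers of $1/\omega$ occur in the boundary
terms, and the remainder is $O(\omega^{-m})$. Hence, with constants $c_i$,
\begin{equation}\label{expansion}
\mathbf P=\mathbf P_0+\sum_{2\le i\le1+m/2}c_i\mathbf P_0^i+\mathbf R,\qquad
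\mathbf R:H^{-1}(\R^3)\to H^{m+1}(\R^3)\text{ bounded}.
\end{equation}

The use of the sign of $\sigma_\chi$ to prove injectivity comes from
\cite{CMN09}. For the non-localized potential on Lipschitz domains, see \cite{M18}.

\begin{thm}\label{thmP}
Let $\chi$ be admissible and $1/2<s<3/2$. Then $\PP:\Ht^{s-2}(\Omega)\to H^s(\Omega)$
is Fredholm of index zero, and its kernel does not depend on $s$. If
$\sigma_\chi\ge0$, it is invertible. If $\sigma_\chi$ takes a negative value, there
is a ball $\Omega$ for which it is not invertible.
\end{thm}
\begin{proof}
The substitution $w=\mathbf P_0g$ turns the equation $r_\Omega\mathbf P_0g=F$,
$g\in\Ht^{s-2}(\Omega)$, into the problem
\[
w\in H^s(\R^3),\qquad w=F\ \text{ in }\Omega,\qquad(\Delta-1)w=0\ \text{ in }\Omega^- .
\]
This problem is uniquely solvable by the last assertion of Theorem~\ref{thmB}. So
$r_\Omega\mathbf P_0$ is invertible for every $s\in(1/2,3/2)$. By \eqref{PF}, the
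difference $\PP-r_\Omega\mathbf P_0$ maps $\Ht^{s-2}(\Omega)$ into
$H^{s+1}(\Omega)$. This gives both the index and the independence of the kernel.

If $g\in\Ht^{-1}(\Omega)$ and $\PP g=0$, then
$\int\sigma_\chi(|\xi|)|\hat g(\xi)|^2d\xi=0$. When $\sigma_\chi\ge0$, it follows
from \eqref{sigma} that $\hat g(\xi)=0$ for large $|\xi|$. As $\hat g$ is entire,
$g=0$.

Finally, let $\Omega=B_R$ and $\mu(\omega)=\omega^2\sigma_\chi(\omega)$. After a
dilation, $-\PP$ corresponds, up to a positive factor, to the Hermitian form
\[
q_R(g)=\int|\xi|^{-2}\mu(|\xi|/R)\,|\hat g(\xi)|^2d\xi,\qquad g\in\Ht^{-1}(B_1).
\]
Define $q_0$ by replacing $\mu$ with $1$. The function $\mu$ is bounded,
continuous and tends to $1$ at infinity, and $|\hat g(\xi)|\le C\|g\|_{H^{-1}}$ for
$|\xi|\le1$. So $q_R$ is norm continuous in $R\ge0$. The form $q_0$ is coercive.
If $\sigma_\chi$ takes a negative value, then $\int\sigma_\chi|\hat g|^2<0$ for some
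$g\in\mathcal D(\R^3)$, by density in $L_2$. Thus $q_R$ takes negative values for
large $R$. For some $R>0$ the bottom of the spectrum of $q_R$ is therefore zero,
and $\PP$ is not invertible on $B_R$.
\end{proof}

\section{Properties of the Dirichlet problem}

The following theorem is of a known type. We include a proof in the form needed
above. Its first step is the translation argument of Savar\'e \cite{Sa}.

\begin{thm}\label{thmB}
Let \eqref{stand} hold and let $A$ be strongly elliptic. Suppose that $A(x,\xi)$ is
Hermitian for $x\in S$ and $\xi\in\R^3$, or that $S\in C^{1,\lambda}$. Then
\eqref{AD} is Fredholm of index zero and has the same kernel as for $s=1$.
Moreover, $\Delta-1:\Ht^s(\Omega^-)\to H^{s-2}(\Omega^-)$ is invertible for every
bounded Lipschitz domain $\Omega$.
\end{thm}
\begin{proof}
\emph{Step} 1: \emph{model problems.} Let $O=\{x_3<h(x')\}$ with $h$ Lipschitz, and
let $\mathcal L=I-A_0$, where $A_0$ is strongly elliptic with constant
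coefficients. Let $\mathcal G:H^{-1}(\R^3)\to\Ht^1(O)$ be the solution operator of
$\mathcal Lu=f$ in $O$.

Suppose that the symbol of $A_0$ is Hermitian. Then $(\mathcal Lu,w)$ is a
translation invariant inner product on $H^1(\R^3)$. Let $u=\mathcal Gf$ with
$f\in L_2$. For $z$ in an open cone, $u_z=u(\cdot-z)$ belongs to $\Ht^1(O)$, and so
\[
c\|u-u_z\|^2_{H^1}\le(\mathcal L(u-u_z),u-u_z)
=2\operatorname{Re}(\mathcal Lu,u-u_z)=2\operatorname{Re}(f,u-u_z).
\]
Every vector is a difference of two vectors of the cone of comparable length. The
right-hand side is $O(|z|)$, so $u$ lies in the Besov space
$B^{3/2}_{2,\infty}(\R^3)$. The right-hand side is then at most
$C|z|\,\|f\|_{B^{-1/2}_{2,1}}\|u\|_{B^{3/2}_{2,\infty}}$. By density,
$\mathcal G:B^{-1/2}_{2,1}\to B^{3/2}_{2,\infty}$ is bounded. Real interpolation
and duality show that $\mathcal G:H^{\tau-2}(\R^3)\to\Ht^\tau(O)$ is bounded for
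$|\tau-1|<1/2$. By density again, $\mathcal G$ induces the inverse of
$\mathcal L:\Ht^\tau(O)\to H^{\tau-2}(O)$.

If $O$ is a half-space, the same conclusion holds without symmetry. One
interpolates with the classical $H^2$ estimate, for $\mathcal L$ and for its
adjoint. For $O=\R^3$ it follows by the Fourier transform.

\emph{Step} 2: \emph{freezing the coefficients.} Let
$J=\{\tau:|\tau-1|\le|s-1|\}$ and $|s-1|<\lambda'<\min\{\lambda,1/2\}$. Extend the
coefficients to functions of class $C^\lambda(\R^3)$. For $x_0\in\overline\Omega$,
replace them by
\[
a_{kj}(x_0)+\phi_0\big((x-x_0)/\rho\big)\big(a_{kj}(x)-a_{kj}(x_0)\big),
\]
and replace $\Omega$ by a model domain which agrees with it near $x_0$. In the
case $S\in C^{1,\lambda}$, first flatten the boundary by
$(x',x_3)\mapsto(x',x_3-h(x'))$. This map has unit Jacobian and preserves the
spaces involved, strong ellipticity, and the class $C^\lambda$ of the
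coefficients. For small $\rho$, Step~1, \eqref{freeze} and a Neumann series give an
inverse of the modified operator $I-A$ which is the same for all $\tau\in J$.

Take finitely many such inverses $\mathcal G_i$, a subordinate partition of unity
$\phi_i$ on $\overline\Omega$, and cut-off functions $\phi_i'$ supported in the
same neighbourhoods and equal to $1$ on $\operatorname{supp}\phi_i$. For
$u\in\Ht^\tau(\Omega)$,
\[
u=-\sum_i\phi_i'\,\mathcal G_i\,\phi_iAu
+\sum_i\phi_i'\,\mathcal G_i\big(\phi_iu-[A,\phi_i]u\big).
\]
The commutator
$[A,\phi]u=\partial_k\big((\partial_j\phi)a_{kj}u\big)+(\partial_k\phi)a_{kj}\partial_ju$
maps $H^\tau$ to $H^{\lambda'-1}$. Hence the last sum is a compact operator from
$\Ht^\tau(\Omega)$ to $\Ht^{\tau'}(\Omega)$ for all $\tau,\tau'\in J$. So $A$ has
closed range and a finite-dimensional kernel independent of $\tau\in J$. The same
is true of its adjoint. The index is therefore the one for $\tau=1$, which is zero
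by G\aa rding's inequality.

For $\Delta-1$ in $\Omega^-$, add one chart $O=\R^3$ for a neighbourhood of
infinity, and keep $\phi_i(1-\Delta)u$ in the first sum. The commutators still have
compact support, so the argument applies. For $\tau=1$ this operator is
invertible by the Lax--Milgram lemma.
\end{proof}

\end{document}
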